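\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Lap}{\mathscr{L}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title[Optimal stability in corner scattering]{On the optimal stability of corner scattering and of shape determination by a single far-field pattern}
\author{Claude}
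\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how accurately one far-field pattern determines a penetrable convex polytope whose contents are unknown. Let $\eps$ be the error in the data and let $N=\ln(1/\eps)/\ln\ln(1/\eps)$. For polygons with angles at most $\theta$, an $\alpha$-H\"older contrast and a total wave that does not vanish at the vertices, we prove that the error in the Hausdorff distance is $O(N^{-(1+\alpha)(2-\theta/\pi)})$. Examples show that this modulus is exact. The earlier estimate of Bl{\aa}sten and Liu was a negative power of $\ln\ln(1/\eps)$. In every dimension $n\geq3$ we obtain the same result for general convex polytopes, up to an arbitrarily small loss in the exponent. If the total wave is allowed to vanish, the estimates hold with $1$ in place of $1+\alpha$. We also improve the lower bound for the far-field pattern of a corner from a double to a single exponential.
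\end{abstract}

\maketitle

\section{Introduction}

This paper is about time-harmonic acoustic scattering by a penetrable medium at a fixed wavenumber $k>0$. The medium is described by a complex-valued potential $V\in L^\infty(\R^n)$, $n\geq2$, which vanishes outside a convex polytope $P$.

\subsection*{Wave model}
A plane-wave $u^i(x)=e^{ik\omega\cdot x}$, $|\omega|=1$, gives rise to a total wave $u=u^i+u^s\in H^2_{loc}(\R^n)$ with
\begin{equation}\label{helm}
\big(\Delta+k^2(1+V)\big)u=0,\qquad \lim_{|x|\to\infty}|x|^{\frac{n-1}{2}}(\partial_{|x|}-ik)u^s=0 .
\end{equation}
Equivalently $u^s=k^2\mathscr G*(Vu)$, where $\mathscr G$ is the outgoing fundamental solution of $-\Delta-k^2$. The far-field pattern $u^s_\infty$ is the coefficient of $e^{ik|x|}|x|^{-(n-1)/2}$ in the expansion of $u^s$ at infinity. It is given by
\begin{equation}\label{ff}
u^s_\infty(\hat x)=c_{n,k}\,\widehat{Vu}(k\hat x),\qquad \hat x\in\Sph^{n-1},
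\end{equation}
with a constant $c_{n,k}\neq0$; see \cite{CK}.

\subsection*{Problem statements}
We consider two questions. If two media have $\eps$-close far-field patterns for one incident wave, how far apart can their polytopes be? And how small can the far-field pattern of a medium with a corner be? In both cases only a-priori bounds on $V$ are available.

\subsection*{Shape determination}
Bl{\aa}sten, P\"aiv\"arinta and Sylvester \cite{BPS} discovered that a right-angled corner scatters every incident wave. Other corners were treated in \cite{PSV,EH15,EH18}. Uniqueness of the shape from one far-field pattern was proved by Hu, Salo and Vesalainen \cite{HSV} for convex polygons and boxes, and by Elschner and Hu \cite{EH15,EH18} for convex polygons and polyhedra. See \cite{RX} for recent developments.

Bl{\aa}sten and Liu \cite{BL} made this quantitative. For convex polygons, and for cuboids in $\R^3$ with a contrast of H\"older exponent $\alpha>1/4$, they showed that
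\begin{equation}\label{loglog}
d_H(P,P')\leq C\big(\ln\ln(1/\eps)\big)^{-\gamma}
\end{equation}
for a small $\gamma>0$, provided the total waves are bounded away from zero. Their method has been adapted to elastic media \cite{BDLM} and to conductivity inclusions \cite{LT,Tsou}, and the modulus in the recent paper \cite{Tsou} is again doubly logarithmic. Better rates are known for impenetrable polyhedra \cite{Rondi,LPRX} and for finite-dimensional analytic families of unknowns \cite{Car}. Those results do not cover a penetrable scatterer with an unknown H\"older contrast, for which we know of no improvement of \eqref{loglog}.

We prove an estimate that is stronger than $d_H(P,P')\leq C/\ln(1/\eps)$. It holds for convex polytopes in all dimensions, for all $\alpha>0$, with data on any open set of directions, and with no hypothesis on the zeros of the total wave. Under the non-vanishing hypothesis of \cite{BL} the rate improves further, and we show that it is then optimal: up to a constant in the plane, and up to the endpoint exponent in higher dimensions.

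\subsection*{Far-field lower bound}
The second theorem of \cite{BL} bounds the far-field pattern of a corner with contrast $\mu$ from below by $\exp(-\exp(C\mu^{-C}))$. We remove one exponential. In the plane the resulting dependence on $\mu$ is optimal.

\subsection*{On the origin of the tools}
Testing a source at a vertex against special solutions is the idea of Ikehata's enclosure method \cite{Ike99}. He also used the Vekua transform to produce explicit Herglotz waves for this purpose \cite{Ike05,Ike09}, and Proposition~\ref{test} rests on the same device. That polynomials of degree $\nu$ resolve the length $\nu^{-(2-\theta/\pi)}$ at a corner of angle $\theta$ goes back to Szeg\H{o} \cite{Sze}, and Lemma~\ref{poly} is a simple relative of Dzyadyk's polynomial kernels \cite{DS}. The reduction to the Laplace transform of a harmonic polynomial on a cone is due to \cite{BPS,PSV}. For blow-up arguments in non-scattering problems see \cite{SS}.

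\subsection*{Layout}
Sections~\ref{notation}--\ref{idea} contain the notation, the theorems and an outline of the argument. Sections~\ref{far} and~\ref{corner} prepare the stability estimates, and Section~\ref{inside} prepares the examples. The theorems are proved in Sections~\ref{proofs} and~\ref{instab}. Three geometrical lemmas are proved in the appendix.

\section{Notation}\label{notation}

\begin{enumerate}
\item $B_R=B(0,R)$, $\hat F(\xi)=\int e^{-i\xi\cdot x}F(x)\,dx$, and $d_H$ is the Hausdorff distance. The dot product on $\C^n$ is bilinear.
\item Polytopes are open, bounded and convex. The cone of $P$ at a vertex $x_c$ is $\fP=\{s(x-x_c): s>0,\ x\in P\}$. Its vertex is the origin.
\item For $0<\eps\leq e^{-e}$ we put
\[
N(\eps)=\frac{\ln(1/\eps)}{\ln\ln(1/\eps)} .
\]
\item For $0<\vartheta<\pi$, $\Sigma_\vartheta\subset\C$ is the closed sector $|\arg z|\leq\vartheta/2$.
\item $Z$ is the set of $\zeta\in\C^n$ for which $\Re\zeta,\Im\zeta$ are orthonormal. For these $\zeta\cdot\zeta=0$, and $|\zeta\cdot y|\leq|y|$ on $\R^n$. A non-empty set $U\subset Z$ is \emph{rich} if $n=2$ and $U$ is invariant under conjugation, or if $n\geq3$ and $U$ is open in $Z$.
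\item For $\zeta\in Z$ and $0<\kappa<1$ we use the closed convex cone
\[
\mathcal Q(\zeta,\vartheta,\kappa)=\{y\in\R^n:\ \zeta\cdot y\in\Sigma_\vartheta,\ \Re\zeta\cdot y\geq\kappa|y|\}.
\]
\end{enumerate}

\begin{definition}[Admissible shape]\label{shape}
Let $R,\ell>0$ and $0<\theta<\pi$. A polytope $P\subset B_R$ is \emph{admissible} if
\begin{enumerate}
\item it contains a ball of radius $\ell$,
\item each vertex has distance at least $\ell$ from the convex hull of the other vertices,
\item at each vertex there are two supporting hyperplanes whose inner unit normals make an angle of at least $\pi-\theta$.
\end{enumerate}
\end{definition}

The last condition says that $P$ lies in a wedge of opening $\theta$ whose edge passes through the vertex. In the plane it means that all angles of $P$ are at most $\theta$. For cuboids one can take $\theta=\pi/2$. Every polytope is admissible for some $R,\ell,\theta$.

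\begin{definition}[Admissible contrast]
Let $0<\alpha\leq1$ and $\mathcal M>0$. A measurable function $\varphi:\overline P\to\C$ is \emph{admissible} if $|\varphi|\leq\mathcal M$ and
\[
|\varphi(x)-\varphi(x_c)|\leq\mathcal M|x-x_c|^\alpha
\]
for all $x\in P$ and all vertices $x_c$.
\end{definition}

\section{Statement of the stability results}\label{results}

\begin{definition}[A-priori bounds]\label{apriori}
The a-priori parameters are $n$, $k$, $R$, $\ell$, $\theta$, $\alpha$, $\mathcal M$, two numbers $\mathcal S,\mu>0$ and a non-empty open set $\Gamma\subset\Sph^{n-1}$. A triple $(P,\varphi,u)$ is \emph{admissible} if
\begin{enumerate}
\item $P$ and $\varphi$ are admissible,
\item $u$ solves \eqref{helm} for $V=\chi_P\varphi$ and some incident plane-wave, and $\norm{u}_{L^2(B_{2R})}\leq\mathcal S$,
\item $|\varphi(x_c)|\geq\mu$ at every vertex $x_c$.
\end{enumerate}
\end{definition}

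The scatterers of \cite{BL} are admissible, with parameters controlled by the ones used there. The hypotheses under which \eqref{loglog} was proved imply those of part (b) below.

\begin{theorem}\label{main}
Let $\lambda=2-\theta/\pi$ if $n=2$, and let $1<\lambda<2-\theta/\pi$ if $n\geq3$. Let $(P,\varphi,u)$ and $(P',\varphi',u')$ be admissible, and suppose that
\[
\norm{u^s_\infty-u'^s_\infty}_{L^2(\Gamma)}\leq\eps\leq e^{-e}.
\]
\begin{enumerate}
\item[(a)] With $C$ depending only on $\lambda$ and the a-priori parameters,
\[
d_H(P,P')\leq C\left(\frac{\ln\ln(1/\eps)}{\ln(1/\eps)}\right)^{\lambda}.
\]
\item[(b)] If in addition $|u|\geq c_0>0$ at the vertices of $P$, then, with $C$ depending also on $c_0$,
\[
d_H(P,P')\leq C\left(\frac{\ln\ln(1/\eps)}{\ln(1/\eps)}\right)^{(1+\alpha)\lambda}.
\]
\end{enumerate}
\end{theorem}

The next theorem shows that (b) is optimal. Its condition $\theta\geq\pi/3$ is no restriction in the plane, since every polygon has such an angle.

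\begin{theorem}\label{sharp}
Let $n\geq2$, $k>0$, $0<\alpha\leq1$ and $\pi/3\leq\theta<\pi$. Let $\lambda=2-\theta/\pi$ if $n=2$, and let $2-\theta/\pi<\lambda<2$ if $n\geq3$. There are $R,\ell,\mathcal M,\mathcal S,\mu,c>0$ such that for every incident plane-wave and every small $\eps>0$ there are two admissible triples with that incident wave for which
\[
\norm{u^s_\infty-u'^s_\infty}_{L^2(\Sph^{n-1})}\leq\eps,\qquad
d_H(P,P')\geq c\left(\frac{\ln\ln(1/\eps)}{\ln(1/\eps)}\right)^{(1+\alpha)\lambda}.
\]
Moreover $|u|,|u'|\geq1/2$ in $\R^n$, and $\varphi,\varphi'$ have positive imaginary part and norm at most $\mathcal M$ in $C^{0,\alpha}(\R^n)$.
\end{theorem}

Taking $\alpha$ small, we see also that for these $\theta$ no exponent larger than $2-\theta/\pi$ and independent of $\alpha$ is possible in (a).

\begin{theorem}\label{lower}
Let $\lambda$ be as in Theorem~\ref{main}. Let $(P,\varphi,u)$ satisfy (1) and (2) of Definition~\ref{apriori}, and let $|\varphi(x_c)|\geq\mu$ at one vertex, where $0<\mu\leq1/2$. Then
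\[
\norm{u^s_\infty}_{L^2(\Gamma)}\geq\exp\big(-C\mu^{-1/(\alpha\lambda)}\ln(1/\mu)\big),
\]
where $C$ depends only on $\lambda$ and the a-priori parameters other than $\mu$.
\end{theorem}

For $n=2$ this is optimal too; see Remark~\ref{lowersharp}.

\section{Idea of the proofs}\label{idea}

By \eqref{ff} the source $F=Vu-V'u'$ is almost orthogonal to plane-waves. Let $G$ be a polynomial of degree $\nu$ in one variable and let $\zeta\in Z$. We approximate derivatives of the harmonic function $G(\zeta\cdot x)$ by superpositions of plane-waves with density of size $(C\nu)^\nu$. The data can afford this while $\nu$ is small compared with $N=N(\eps)$. The map $x\mapsto\zeta\cdot x$ projects the scatterer into a sector, where such polynomials concentrate at any scale $\rho\gg N^{-\lambda}$. Thus $F$ can be examined at that scale directly, without propagating smallness through the exterior of the scatterer.

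If two corresponding vertices are at distance $h\gg N^{-\lambda}$, we blow up at the scale $h$. In the limit there are two cones with different vertices, carrying harmonic polynomials, and these cannot cancel. This gives (a). If the total wave does not vanish, then $Vu$ is a non-zero constant on the cone up to an error $\rho^\alpha$. A displacement $h\ll\rho$ is then still visible unless $h/\rho\lesssim\rho^\alpha$. This gives (b).

The examples come from the dual statement. A point source at the tip of a cone can be replaced by a smooth source inside the cone, concentrated at the scale $r=\nu^{-\lambda}$, with a far-field error $(C/\nu)^\nu$. In this way a slab of thickness $r^{1+\alpha}$ can be traded for a change of the contrast that is bounded in $C^{0,\alpha}$.

\section{From the far-field to the corner}\label{far}

In this section $0<\vartheta<\pi$ is arbitrary, $\Sigma=\Sigma_\vartheta$ and $\lambda=2-\vartheta/\pi$. The theorems are proved by contradiction, so we work with sequences. Constants are independent of $j$, and statements are meant for large $j$.

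\begin{assumption}\label{A}
We are given positive numbers $\eps_j\to0$ and $\rho_j\to0$, points $x_j\in\overline B_R$, vectors $\zeta_j\to\zeta$ in $Z$ and functions $F_j$ such that, with $N_j=N(\eps_j)$,
\begin{enumerate}
\item $\rho_jN_j^\lambda\to\infty$,
\item $|F_j|\leq C\chi_{B_R}$ and $\norm{\hat F_j(k\,\cdot)}_{L^2(\Gamma)}\leq C\eps_j$,
\item $f_j(y):=F_j(x_j+\rho_jy)$ vanishes when $\dist(y,\mathcal Q(\zeta_j,\vartheta,\kappa))>1$, for a fixed $\kappa$.
\end{enumerate}
\end{assumption}

For $s=1,2$ define the convex sets
\[
\Omega_j^s=\{w\in\C:\ \dist(w,\Sigma)\leq s,\ |w|\leq 2R/\rho_j+s\}.
\]
Unit discs centred in $\Omega^1_j$ lie in $\Omega_j^2$. If $\dist(y,\mathcal Q(\zeta_j,\vartheta,\kappa))\leq1$ and $|y|\leq2R/\rho_j$, in particular if $f_j(y)\neq0$, then
\begin{equation}\label{supp}
\zeta_j\cdot y\in\Omega_j^1,\qquad 1+|y|\leq C(1+|\zeta_j\cdot y|).
\end{equation}

\subsection*{From an open set of directions to the sphere}

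\begin{lemma}\label{aperture}
There is $\gamma>0$ such that $\sup_{|\xi|=k}|\hat F_j(\xi)|\leq C\eps_j^\gamma$.
\end{lemma}

\begin{proof}
The functions $\hat F_j$ are uniformly Lipschitz. Hence $|\hat F_j(k\,\cdot)|\leq C\eps_j^{2/(n+1)}$ on a closed spherical cap in $\Gamma$, say with centre $e$ and radius $s_0$. For unit vectors $e'\perp e$, the entire functions $s\mapsto\hat F_j(ke\cos s+ke'\sin s)$ are uniformly bounded on the strip $|\Im s|\leq1$. The two-constants theorem in this strip, slit along $[-s_0,s_0]$, bounds them by $C\eps_j^\gamma$ on $[-\pi,\pi]$.
\end{proof}

\subsection*{Polynomials on a sector}
Let $E=\Sigma\cap\{|z|\leq D\}$ with $D>0$. Let $\Phi$ map $\C\setminus E$ conformally onto the exterior of the unit disc, with $\Phi(\infty)=\infty$. It extends continuously to $\partial E$. The function $s\mapsto\ln|\Phi(-s^\lambda)|$ is positive and harmonic for $\Re s>0$, and it vanishes on the imaginary axis near $0$. By reflection and Hopf's lemma,
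\begin{equation}\label{green}
c\rho^{1/\lambda}\leq\ln|\Phi(-\rho)|\leq C\rho^{1/\lambda},\qquad 0<\rho\leq1 .
\end{equation}
The Faber polynomial $T_\nu$ is the polynomial part of $\Phi^\nu$ at infinity and has degree $\nu$. Since $E$ is convex, a theorem of K\"ovari and Pommerenke \cite{KP} gives
\begin{equation}\label{faber}
|T_\nu|\leq2\ \text{ on }E,\qquad |T_\nu-\Phi^\nu|\leq1\ \text{ on }\C\setminus E .
\end{equation}

\begin{lemma}\label{poly}
Let $q\geq1$ be an integer and $t\geq t_0:=1+2/\sin(\vartheta/2)$. There are polynomials $G_j$ of degree $o(N_j)$ such that
\[
\sup_{w\in\Omega_j^2}|(t+w)^qG_j(w)-1|\to0 .
\]
They satisfy $|G_j(w)|\leq C(1+|w|)^{-q}$ on $\Omega_j^2$.
\end{lemma}

\begin{proof}
Take $D=2R+1$. By Assumption~\ref{A}(1) there are integers $\nu_j=o(N_j)$ with $\nu_j\rho_j^{1/\lambda}\to\infty$. Then $|T_{\nu_j}(-\rho_j)|\to\infty$ by \eqref{green} and \eqref{faber}. Put
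\[
G_j(w)=\frac1{(t+w)^q}\left(1-\frac{T_{\nu_j}(\rho_j(w+t-1))}{T_{\nu_j}(-\rho_j)}\right)^q .
\]
The bracket vanishes at $w=-t$, so $G_j$ is a polynomial of degree less than $q\nu_j$. The disc of radius $2$ about $t-1$ lies in the convex cone $\Sigma$. Hence $w\in\Omega_j^2$ implies $w+t-1\in\Sigma$. This gives both $\rho_j(w+t-1)\in E$ and $|t+w|\geq c(1+|w|)$. Now use the first bound in \eqref{faber}.
\end{proof}

\subsection*{Testing the source at a corner}

\begin{proposition}\label{test}
Suppose Assumption~\ref{A} holds, and let $p\geq n$ and $q\geq2$ be integers. Let $G_j$ be any polynomials of degree $o(N_j)$ with $|G_j(w)|\leq C(1+|w|)^{-q}$ on $\Omega_j^2$. Then
\[
\left|\int f_j(y)\,G_j^{(p)}(\zeta_j\cdot y)\,dy\right|\leq C\rho_j\int\frac{|f_j(y)|}{(1+|y|)^q}\,dy+C\rho_j^{p+1-n}.
\]
\end{proposition}

\begin{proof}
We omit the index $j$ and put $\nu=\max(1,\deg G)$. For $l\geq1$ let $G^{(-l)}$ be the $l$-fold primitive of $G$ starting from $0$. With $B(\tau)=\sum_{l=0}^\nu G^{(l)}(0)\tau^{-l-1}$ we have
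\[
\frac1{2\pi i}\oint\tau^lB(\tau)e^{\tau w}\,d\tau=G^{(l)}(w),\qquad l\in\mathbb Z,
\]
for any circle about the origin. On the circle $|\tau|=k\rho/2$ we have $\bar\tau=k^2\rho^2/(4\tau)$. Expanding $e^{-\bar\tau\bar w}$ therefore gives
\begin{equation}\label{vekua}
v(w):=\frac1{2\pi i}\oint_{|\tau|=k\rho/2}\tau^pB(\tau)e^{\tau w-\bar\tau\bar w}\,d\tau
=\sum_{l=0}^\infty\frac{(-k^2\rho^2\bar w/4)^l}{l!}\,G^{(p-l)}(w).
\end{equation}

We first use the integral in \eqref{vekua}. For $w=\zeta\cdot y$ the exponent equals $2i\Im(\tau\zeta)\cdot y$, and $|2\Im(\tau\zeta)|=k\rho$. By Lemma~\ref{aperture}, the integral of $f$ against this exponential is at most $C\rho^{-n}\eps^\gamma$ in modulus. The polynomial $z\mapsto G(z/\rho)$ is bounded by $C$ on $\Sigma\cap\{|z|\leq2R\}$, which contains a fixed disc. By the maximum principle outside that disc it is bounded by $C^\nu$ on the unit disc. Thus $\rho^{-l}|G^{(l)}(0)|\leq l!\,C^\nu$, and $|\tau B(\tau)|\leq(C\nu)^\nu$ on the circle. Since $\nu=o(N)$, we have $\nu\ln(C\nu)=o(\ln(1/\eps))$. Since also $\rho\geq N^{-2}$,
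\begin{equation}\label{small}
\left|\int f(y)v(\zeta\cdot y)\,dy\right|\leq C\rho^{-n}\eps^{\gamma/2}\leq C\rho^{p+1-n}.
\end{equation}

Next we use the series in \eqref{vekua}. Let $w\in\Omega^1$, so that $|\rho^2w|\leq C\rho$. Cauchy's estimates give
\begin{equation}\label{cauchy}
|G^{(l)}(w)|\leq C(1+|w|)^{-q},\qquad 0\leq l\leq p .
\end{equation}
For $l\geq1$ we integrate along $[0,w]\subset\Omega^1$ and use $q\geq2$ to get
\[
|G^{(-l)}(w)|=\left|\int_0^w\frac{(w-s)^{l-1}}{(l-1)!}G(s)\,ds\right|\leq C(C/\rho)^{l-1}.
\]
So the terms of the series beyond the $p$-th have sum $O(\rho^{p+1})$, and
\[
|v(w)-G^{(p)}(w)|\leq C\rho(1+|w|)^{-q}+C\rho^{p+1}.
\]
Combine this with \eqref{supp}, \eqref{small} and $\norm{f}_{L^1}\leq C\rho^{-n}$.
\end{proof}

\begin{corollary}\label{limit}
Suppose Assumption~\ref{A} holds. Let $m\geq0$ and $M_j\in\C$ satisfy
\[
|M_j|\geq c\rho_j^m,\qquad |f_j(y)|\leq C|M_j|(1+|y|)^m,\qquad f_j/M_j\to f\ \text{ a.e.}
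\]
Then for all integers $q>m+n$ and all $t\geq t_0$,
\[
\int f(y)(t+\zeta\cdot y)^{-2q}\,dy=0 .
\]
\end{corollary}

\begin{proof}
Apply Proposition~\ref{test} with $p=q$ to the polynomials of Lemma~\ref{poly}, and divide by $|M_j|$. The right-hand side is $O(\rho_j)$. By Cauchy's estimates, $G_j^{(q)}(w)-\partial_w^q(t+w)^{-q}\to0$ uniformly on $\Omega_j^1$. By \eqref{supp} and \eqref{cauchy} the integrands on the left are dominated by $C(1+|y|)^{m-q}$, so we can pass to the limit.
\end{proof}

\section{Waves at a corner}\label{corner}

\subsection*{Blow-up of the total wave}
Let $(P,\varphi,u)$ satisfy (1) and (2) of Definition~\ref{apriori}. Interior elliptic estimates bound $u$ in $L^\infty(B_R)$. The formula $u^s=k^2\mathscr G*(Vu)$ then gives
\begin{equation}\label{C1}
\norm{u}_{C^1(\R^n)}\leq C,\qquad |u(x)|\geq1/2\quad\text{for }|x|\geq R_1,
\end{equation}
with a-priori constants $C$ and $R_1$.

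We use the following bound on the order of vanishing \cite{BK,Kenig}. If a complex-valued function $v$ satisfies $|\Delta v|\leq\Lambda|v|$ and $|v|\leq\Lambda$ in $B_{10}$, and $\sup_{B_1}|v|\geq1$, then $\sup_{B_\rho}|v|\geq c\rho^{m_0}$ for $0<\rho\leq1$. Here $c>0$ and the integer $m_0$ depend only on $n$ and $\Lambda$. Taking $v(y)=2u(x+2R_1y)$, we get a-priori constants $c,m_0$ with
\[
\sup_{B(x,\rho)}|u|\geq c\rho^{m_0},\qquad x\in\overline B_R,\quad 0<\rho\leq1 .
\]
From now on $m=m_0+1/2$. For such $x$ and $\rho$ it follows that
\begin{equation}\label{size}
[u]_{x,\rho}:=\max_{y\in\R^n}\frac{|u(x+\rho y)|}{(1+|y|)^m}\geq c\rho^{m_0}.
\end{equation}

\begin{lemma}\label{blow}
Let $u_j$ be total waves as above, $x_j\in\overline B_R$, $\rho_j\to0$ and $M_j=[u_j]_{x_j,\rho_j}$. A subsequence of $u_j(x_j+\rho_j\,\cdot)/M_j$ converges locally uniformly to a non-zero harmonic polynomial of degree at most $m_0$.
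\end{lemma}

\begin{proof}
These functions $U_j$ satisfy $|U_j|\leq(1+|y|)^m$ and $|\Delta U_j|\leq C\rho_j^2|U_j|$. By elliptic estimates and Liouville's theorem, a subsequence converges locally uniformly to a harmonic polynomial of degree at most $m_0$. Let the maximum defining $M_j$ be attained at $y_j$. Then $|U_j(y_j)|\geq1$, so it suffices to exclude that $|y_j|\to\infty$.

In that case put $s_j=\rho_j|y_j|$. From $c\rho_j^{m_0}\leq M_j\leq C|y_j|^{-m}$ we get $s_j^m\leq C\rho_j^{1/2}\to0$. The functions $W_j(y)=|y_j|^{-m}U_j(|y_j|y)$ satisfy
\[
|W_j(y)|\leq(|y_j|^{-1}+|y|)^m,\qquad |W_j(y_j/|y_j|)|\geq1,\qquad|\Delta W_j|\leq Cs_j^2|W_j| .
\]
A subsequence converges to a non-zero harmonic function $W$ with $|W(y)|\leq|y|^m$ on $\R^n$. Then $W$ is a polynomial of degree at most $m_0$ that vanishes to order greater than $m_0$ at the origin, which is impossible.
\end{proof}

\subsection*{Laplace transforms on a polyhedral cone}
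In this subsection $\fP$ is the cone of a polytope at a vertex, $b\in\R^n$ is a unit vector, and $U$ is a rich set such that
\begin{equation}\label{pos}
\Re\zeta\cdot y>0\qquad\text{for }\zeta\in U,\ y\in\overline\fP\setminus\{0\}.
\end{equation}
Write $\Lap_\fP H(\zeta)=\int_\fP H(y)e^{-\zeta\cdot y}\,dy$. The non-vanishing of this transform on the null cone is known for orthants \cite{BPS} and plane sectors \cite{PSV}, and the related obstruction at an edge is found in \cite{EH15,EH18}. We give a proof that covers all our cones.

\begin{lemma}\label{laplace}
If $H\neq0$ is a homogeneous harmonic polynomial, there is $\zeta\in U$ with $\zeta\cdot b\neq0$ and $\Lap_\fP H(\zeta)\neq0$.
\end{lemma}

\begin{proof}
The set $\{\zeta\in U:\zeta\cdot b\neq0\}$ is again rich, so we may assume that it is all of $U$. Suppose that $\Lap_\fP H=0$ on $U$.

Divide $\fP$ into simplicial cones. This shows that $\Lap_\fP H(\zeta)=A(\zeta)/\prod_l(\zeta\cdot e_l)$, where $A$ is a homogeneous polynomial and the $e_l\in\overline\fP\setminus\{0\}$ are finitely many vectors, possibly repeated. We claim that $A=(\zeta\cdot\zeta)A_1$ for a polynomial $A_1$. If $n=2$, then $A$ vanishes on both complex lines that make up $\{\zeta\cdot\zeta=0\}$. If $n\geq3$, it vanishes on the non-empty relatively open subset $\R_+U$ of this irreducible quadric. The claim follows in both cases.

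Let $T$ be the convolution of the measures $\int_0^\infty\delta_{se_l}\,ds$ and put $W=A_1(\partial)T$. This is a tempered distribution supported in $\overline\fP$, with Laplace transform $A_1(\zeta)/\prod_l(\zeta\cdot e_l)$. Hence $\Delta W=\chi_\fP H$. It follows that $W\in C^1(\R^n)$, and so $W$ and $\nabla W$ vanish on $\partial\fP$.

Choose coordinates $(y',y_n)$ in which one facet lies in $\{y_n=0\}$, and let $I$ denote integration in $y_n$ from $0$. The finite sum $W_0=\sum_{l\geq0}(-\Delta_{y'})^lI^{2l+2}H$ is a polynomial with $\Delta W_0=H$ and zero Cauchy data on that facet. By unique continuation for harmonic functions, $W=W_0$ in $\fP$. So $W_0$ is a non-zero biharmonic polynomial that vanishes to second order on the hyperplanes of two different facets.

Rotate so that these hyperplanes meet in $\{y_1=y_2=0\}$. Take the non-zero homogeneous part of $W_0$ of lowest degree $d$ in $(y_1,y_2)$, and fix the other variables so that it stays non-zero. We obtain a homogeneous biharmonic polynomial in the plane, of degree $d\geq4$, that vanishes to second order on two lines. Let them be $\phi=\pm\beta/2$ in polar coordinates, with $0<\beta<\pi$. The even and odd parts of the angular factor are
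\[
a_1\cos d\phi+a_2\cos(d-2)\phi,\qquad a_3\sin d\phi+a_4\sin(d-2)\phi ,
\]
and each has a double zero at $\beta/2$. The determinants of these two linear systems are $(d-1)\sin\beta\pm\sin((d-1)\beta)$. Neither vanishes, because $|\sin l\beta|<l\sin\beta$ for integers $l\geq2$. So all four coefficients are zero, a contradiction.
\end{proof}

\begin{lemma}\label{pole}
Let $H\neq0$ and $H'$ be harmonic polynomials of degree at most $m_0$, and let $s>m_0+n$ be an integer. Put $f(y)=(\chi_\fP H)(y)-(\chi_\fP H')(y-b)$. There is $\zeta\in U$ such that $\int f(y)(t+\zeta\cdot y)^{-s}dy\neq0$ for some arbitrarily large real $t$.
\end{lemma}

\begin{proof}
Let $H_d,H_d'$ be the homogeneous parts of degree $d$. They are harmonic. Choose $\zeta$ by Lemma~\ref{laplace} for one non-zero $H_d$. For $\Re z>0$ we have $(s-1)!\,z^{-s}=\int_0^\infty\sigma^{s-1}e^{-\sigma z}d\sigma$. By Fubini's theorem and homogeneity, for $t>1$ the integral in the statement equals
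\[
\sum_{d=0}^{m_0}\frac{(s-n-d-1)!}{(s-1)!}\left(\frac{\Lap_\fP H_d(\zeta)}{t^{s-n-d}}-\frac{\Lap_\fP H'_d(\zeta)}{(t+\zeta\cdot b)^{s-n-d}}\right).
\]
This rational function of $t$ has a pole at $0$, so it has finitely many zeros.
\end{proof}

\section{From the corner to the inside}\label{inside}

This section is needed only for the examples. Let $0<\vartheta<\pi$ and $\lambda=2-\vartheta/\pi$. A \emph{truncated cone of opening $\vartheta$} is a set
\[
\mathcal C=\{y\in\R^n:\ |y|<\delta,\ y\cdot e>|y|\cos(\vartheta/2)\},\qquad |e|=1,\quad 0<\delta\leq1 .
\]

\begin{proposition}\label{sweep}
Let $\mathcal C$ be such a cone. For every large integer $\nu$ there is $\Psi\in C_0^\infty(\mathcal C)$ such that, with $r=\nu^{-\lambda}$,
\[
|\Psi(y)|+r|\nabla\Psi(y)|\leq\frac{Cr^{-n}}{(1+|y|/r)^{n+1}},\qquad\sup_{|\xi|=k}|\hat\Psi(\xi)-1|\leq(C/\nu)^\nu .
\]
The constant $C$ depends only on $n,k,\vartheta,\delta$.
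\end{proposition}

\begin{proof}
We may assume that $e$ is the last coordinate vector and that $r\leq\delta/8$. Let $E=\Sigma_\vartheta\cap\{|z|\leq\delta/2\}$ and let $\Phi$ be its exterior conformal map. We express a point source through sources at the complex points $(z+r)e$, $z\in\partial E$, and then replace those by real sources.

Define
\[
K(z)=-\frac1{2\pi i}\,\frac1{z+r}\left(\frac{\Phi(-r)}{\Phi(z)}\right)^\nu\left(\frac{2r}{r-z}\right)^{n+2}.
\]
If $G$ is a polynomial of degree at most $\nu$, then $GK$ is $O(|z|^{-2})$ at infinity and holomorphic outside $E\cup\{-r\}$. The residue theorem gives
\begin{equation}\label{quad}
\oint_{\partial E}G(z)K(z)\,dz=G(-r).
\end{equation}
By \eqref{green} we have $|\Phi(-r)|^\nu\leq C$. On $\partial E$ we have $|\Phi|=1$ and $|z\pm r|\geq c(r+|z|)$. Hence
\begin{equation}\label{K}
|K(z)|\leq Cr^{-1}(1+|z|/r)^{-n-3},\qquad z\in\partial E .
\end{equation}
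In particular $\oint|K||dz|\leq C$. Apply \eqref{quad} to the Taylor polynomial of degree $\nu$ of $z\mapsto e^{-i(z+r)\xi_n}$ at $-r$. Since $|z+r|\leq1$ on $E$, we get
\begin{equation}\label{expquad}
\left|\oint_{\partial E}e^{-i(z+r)\xi_n}K(z)\,dz-1\right|\leq\frac{Ck^{\nu+1}}{(\nu+1)!}\leq(C/\nu)^\nu,\qquad|\xi|=k .
\end{equation}

For $-1\leq\sigma\leq1$ and $\xi=(\xi',\xi_n)\in\C^n$ consider the entire function
\[
Y_\sigma(\xi)=\cos\sigma\eta+\xi_n\frac{\sin\sigma\eta}{\eta},\qquad\eta^2=\xi'\cdot\xi'-k^2 .
\]
On the real sphere $|\xi|=k$ we have $\eta=\pm i\xi_n$, and so $Y_\sigma(\xi)=e^{\sigma\xi_n}$. In general $2(\Im\eta)^2=|\eta^2|-\Re\eta^2\leq2|\Im\xi'|^2+2k^2$, so that
\begin{equation}\label{Y}
|Y_\sigma(\xi)|\leq C(1+|\sigma||\xi|)e^{|\sigma||\Im\xi'|}.
\end{equation}
By the Paley--Wiener--Schwartz theorem, $Y_\sigma$ is the Fourier transform of a distribution supported in the disc $\{y_n=0,\ |y'|\leq|\sigma|\}$.

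Fix a smooth radial function $\psi$ of integral $1$ supported in $|y|\leq\frac12\sin(\vartheta/2)$. On $|\xi|=k$ the function $\hat\psi(r\xi)$ equals a constant $c_r$, and $c_r\to1$ as $r\to0$. For $z=s+i\sigma\in E$ define the smooth function $\psi_z$ by
\[
\hat\psi_z(\xi)=c_r^{-1}\hat\psi(r\xi)\,e^{-i(s+r)\xi_n}\,Y_\sigma(\xi).
\]
Then $\hat\psi_z(\xi)=e^{-i(z+r)\xi_n}$ for $|\xi|=k$. The support of $\psi_z$ lies in the sum of the disc $\{y_n=s,\ |y'|\leq|\sigma|\}$ and the closed ball of radius $\frac r2\sin(\vartheta/2)$ about $re$. Since $|\sigma|\leq s\tan(\vartheta/2)$, this sum lies in $\mathcal C\cap B_{|z|+2r}$. Fourier inversion and \eqref{Y} give
\[
|\psi_z|+r|\nabla\psi_z|\leq Cr^{-n}(1+|z|/r).
\]

Put $\Psi=\oint_{\partial E}\psi_zK(z)\,dz$. The second claim is \eqref{expquad}. The first follows from the last bound and \eqref{K}, because only those $z$ with $|z|\geq|y|-2r$ contribute at the point $y$.
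\end{proof}

\section{Stability proofs}\label{proofs}

In this section $\lambda$ is as in Theorem~\ref{main} and $\vartheta=(2-\lambda)\pi$. Thus $\vartheta=\theta$ if $n=2$, and $\theta<\vartheta<\pi$ if $n\geq3$. We write $P_j\to P$ if these polytopes have the same number of vertices and, suitably numbered, the vertices of $P_j$ converge to those of $P$. We need two geometrical facts, which are proved in the appendix.

\begin{lemma}\label{compact}
If $P$ is admissible and has the cone $\fP$ at the vertex $x_c$, then $(P-x_c)\cap B_\ell=\fP\cap B_\ell$. Every sequence of admissible polytopes has a subsequence $P_j\to P$ with $P$ admissible. If $x_j\to x_c$ are vertices with cones $\fP_j$ and $\fP$, then $\chi_{\fP_j}\to\chi_\fP$ locally uniformly outside $\partial\fP$.
\end{lemma}

\begin{lemma}\label{directions}
In the situation of Lemma~\ref{compact} there is a rich set $U$ that satisfies \eqref{pos} and has the following property. For each $\zeta\in U$ there are $\zeta_j\to\zeta$ in $Z$ and $\kappa>0$ such that $\fP_j\subset\mathcal Q(\zeta_j,\vartheta,\kappa)$ for large $j$.
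\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that (a) or (b) fails. Then there are admissible triples $(P_j,\varphi_j,u_j)$, $(P_j',\varphi_j',u_j')$ and numbers $\eps_j$ that satisfy its hypotheses and, with $N_j=N(\eps_j)$,
\begin{equation}\label{contra}
d_H(P_j,P_j')N_j^\lambda\to\infty\quad\text{or}\quad d_H(P_j,P_j')N_j^{(1+\alpha)\lambda}\to\infty,
\end{equation}
respectively. Since $d_H\leq2R$, we have $\eps_j\to0$. By \eqref{ff} and \eqref{C1}, the sources $F_j=V_ju_j-V_j'u_j'$ satisfy Assumption~\ref{A}(2). We pass to subsequences without further comment. In particular $P_j\to P$ and $P_j'\to P'$.

\smallskip
\emph{Step 1: $P=P'$.} Otherwise some vertex $x_c$ of the convex hull of $\overline P\cup\overline{P'}$ does not belong to both closures. This step does not use the extra hypothesis of (b), so we may assume that $x_c$ is a vertex of $P$ and $x_c\notin\overline{P'}$. Let $\fP$ be the cone of $P$ at $x_c$, and let $x_j\to x_c$ be vertices of $P_j$.

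Let $U$ consist of those $\zeta\in Z$ for which $\zeta\cdot(x-x_c)$ is interior to $\Sigma_{\vartheta_1}$ for all vertices $x\neq x_c$ of $P$ and $P'$. As $x_c$ is a vertex of the convex hull, $U$ is non-empty when $\vartheta_1<\pi$ is close enough to $\pi$. It is then rich and satisfies \eqref{pos}. For each $\zeta\in U$ there is $\kappa>0$ with $(P_j\cup P_j')-x_j\subset\mathcal Q(\zeta,\vartheta_1,\kappa)$ for large $j$, since it is enough to check this at the vertices. As $2-\vartheta_1/\pi>1$, Assumption~\ref{A} holds with the angle $\vartheta_1$, with $\zeta_j=\zeta$ and with $\rho_j=1/N_j$.

Put $M_j=[u_j]_{x_j,\rho_j}$. The part of $f_j$ that comes from $V_j'u_j'$ is bounded and supported in $|y|\geq c/\rho_j$, where $M_j(1+|y|)^m\geq c$ by \eqref{size}. Thus $|f_j|\leq CM_j(1+|y|)^m$. By Lemmas~\ref{blow} and~\ref{compact}, $f_j/M_j\to a\chi_\fP H$ almost everywhere, where $a=\lim\varphi_j(x_j)\neq0$ and $H\neq0$ is a harmonic polynomial. This limit does not depend on $\zeta$. Corollary~\ref{limit}, applied for each $\zeta\in U$, contradicts Lemma~\ref{pole} with $H'=0$.

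\smallskip
We can now pair the vertices of $P_j$ and $P_j'$ that have the same limit. Let $h_j$ be the largest distance within a pair, attained at $x_j$ and $x_j'$. By convexity, $d_H(P_j,P_j')\leq h_j\to0$. We may assume that
\[
x_j,x_j'\to x_c,\qquad b_j:=(x_j'-x_j)/h_j\to b,\qquad\varphi_j(x_j)\to a,\qquad\varphi_j'(x_j')\to a',
\]
where $a,a'\neq0$. Let $\fP_j,\fP_j',\fP$ be the cones of $P_j,P_j',P$ at these vertices, and let $U$ be given by Lemma~\ref{directions}. For each $\zeta\in U$, Assumption~\ref{A} holds with the corresponding $\zeta_j$ whenever
\begin{equation}\label{scale}
h_j\leq\rho_j\to0,\qquad\rho_jN_j^\lambda\to\infty .
\end{equation}

\smallskip
\emph{Step 2: part (a).} By \eqref{contra} we can take $\rho_j=h_j$ in \eqref{scale}. Exchanging the two sequences if necessary, we may assume that
\[
M_j:=[u_j]_{x_j,h_j}\geq[u_j']_{x_j',h_j}.
\]
We have $f_j(y)=(V_ju_j)(x_j+h_jy)-(V_j'u_j')(x_j'+h_j(y-b_j))$, and hence $|f_j|\leq CM_j(1+|y|)^m$. By Lemmas~\ref{blow} and~\ref{compact},
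\[
f_j(y)/M_j\to a(\chi_\fP H)(y)-a'(\chi_\fP H')(y-b)\qquad\text{a.e.},
\]
where $H\neq0$ and $H'$ are harmonic polynomials of degree at most $m_0$. Again Corollary~\ref{limit} contradicts Lemma~\ref{pole}.

\smallskip
\emph{Step 3: part (b).} Now both $h_j$ and $N_j^{-\lambda}$ are $o(h_j^{1/(1+\alpha)})$, the latter by \eqref{contra}. So we can choose $\rho_j$ satisfying \eqref{scale} and
\begin{equation}\label{scale2}
\rho_j^{1+\alpha}=o(h_j).
\end{equation}
By Lemma~\ref{laplace} there is $\zeta\in U$ with $\zeta\cdot b\neq0$ and $\Lap_\fP1(\zeta)\neq0$. Because $P_j'\to P$ and \eqref{pos} holds, we may decrease $\kappa$ so that $\Re\zeta_j\cdot y\geq\kappa|y|$ on $\fP_j'$ as well.

Take $G_j$ from Lemma~\ref{poly} with $q=n+3$ and $t=t_0$, and put
\[
w_j=\frac{h_j}{\rho_j}\,\zeta_j\cdot b_j,\qquad g_j(w)=(w-w_j)G_j(w).
\]
Then $|w_j|\leq1$, and $|g_j(w)|\leq C(1+|w|)^{-n-2}$ on $\Omega_j^2$. Proposition~\ref{test} for $g_j$, with $p=n$ and $q=n+2$, gives $|I_j-I_j'|\leq C\rho_j$, where
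\begin{align*}
I_j&=\int(V_ju_j)(x_j+\rho_jy)\,g_j^{(n)}(\zeta_j\cdot y)\,dy,\\
I_j'&=\int(V_j'u_j')(x_j'+\rho_jy)\,g_j^{(n)}(w_j+\zeta_j\cdot y)\,dy .
\end{align*}

We evaluate $I_j'$. Put $A_j'=\varphi_j'(x_j')u_j'(x_j')$. When $x_j'+\rho_jy\in P_j'$, the first factor of the integrand is $A_j'+O(\rho_j^\alpha|y|^\alpha)$, by admissibility and \eqref{C1}. On the closure of this set, \eqref{supp} and Cauchy's estimates give
\[
|g_j^{(l)}(w_j+\zeta_j\cdot y)|\leq C(1+|y|)^{-n-2},\qquad0\leq l\leq n .
\]
The region $|y|\geq\ell/\rho_j$ therefore contributes $O(\rho_j^2)$. By Lemma~\ref{compact},
\[
I_j'=A_j'\int_{\fP_j'\cap\Sph^{n-1}}\int_0^{\ell/\rho_j}g_j^{(n)}(w_j+s\,\zeta_j\cdot\eta)\,s^{n-1}\,ds\,d\eta+O(\rho_j^\alpha).
\]
Integrate by parts in $s$, using $|\zeta_j\cdot\eta|\geq\kappa$. The inner integral equals
\[
(-1)^n(n-1)!\,(\zeta_j\cdot\eta)^{-n}g_j(w_j)+O(\rho_j^3).
\]
Since $g_j(w_j)=0$, we get $I_j'=O(\rho_j^\alpha)$.

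The same computation applies to $I_j$, with $0$ in place of $w_j$. In polar coordinates $\Lap_{\fP_j}1(\zeta_j)=(n-1)!\int_{\fP_j\cap\Sph^{n-1}}(\zeta_j\cdot\eta)^{-n}d\eta$, so
\[
I_j=(-1)^{n+1}\varphi_j(x_j)\,u_j(x_j)\,\Lap_{\fP_j}1(\zeta_j)\,G_j(0)\,w_j+O(\rho_j^\alpha).
\]
Here $|\varphi_j(x_j)u_j(x_j)|\geq\mu c_0$ and $G_j(0)\to t_0^{-n-3}$. By dominated convergence, $\Lap_{\fP_j}1(\zeta_j)\to\Lap_\fP1(\zeta)\neq0$. Hence $|w_j|\leq C\rho_j^\alpha$. Since $\zeta_j\cdot b_j\to\zeta\cdot b\neq0$, this means that $h_j\leq C\rho_j^{1+\alpha}$, contrary to \eqref{scale2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
We claim that, at every vertex,
\begin{equation}\label{claim}
\norm{u^s_\infty}_{L^2(\Gamma)}\leq\eps\leq e^{-e}\quad\Longrightarrow\quad|\varphi(x_c)|\leq CN(\eps)^{-\alpha\lambda}.
\end{equation}
If not, there is a sequence of triples, numbers $\eps_j$ and vertices $x_j$ such that $a_j=\varphi_j(x_j)$ satisfies $|a_j|N_j^{\alpha\lambda}\to\infty$. Then $\eps_j\to0$, and we may assume that $P_j\to P$ and $x_j\to x_c$. Put $\rho_j=(|a_j|^{1/\alpha}N_j^{-\lambda})^{1/2}$. Then $\rho_j\to0$, $\rho_jN_j^\lambda\to\infty$ and $\rho_j^\alpha=o(|a_j|)$.

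Assumption~\ref{A} holds for $F_j=V_ju_j$ and each $\zeta$ in the set $U$ of Lemma~\ref{directions}. With $M_j=a_j[u_j]_{x_j,\rho_j}$ we have $|M_j|\geq c\rho_j^{m+1}$ and $|f_j|\leq C|M_j|(1+|y|)^{m+1}$. Along a subsequence, $f_j/M_j\to\chi_\fP H$ almost everywhere, with $H\neq0$ from Lemma~\ref{blow}. Corollary~\ref{limit}, with $m+1$ in place of $m$, contradicts Lemma~\ref{pole}. This proves \eqref{claim}.

In particular $\eps:=\norm{u^s_\infty}_{L^2(\Gamma)}$ is positive, and we may assume that $\eps\leq e^{-e}$. Then $N=N(\eps)\leq C\mu^{-1/(\alpha\lambda)}$ by \eqref{claim}. Finally $\ln(1/\eps)\leq2N\ln N$, because $N^2\geq\ln(1/\eps)$.
\end{proof}

\section{Instability proof}\label{instab}

Now let $\theta$ and $\lambda$ be as in Theorem~\ref{sharp}, and put $\vartheta=(2-\lambda)\pi$. Thus $\vartheta=\theta$ if $n=2$, and $0<\vartheta<\theta$ if $n\geq3$. The shapes are supplied by the following lemma, also proved in the appendix.

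\begin{lemma}\label{example}
There are $R,\ell,h_0>0$, a polytope $P\subset\{x_n>0\}$ with a facet in $\{x_n=0\}$, and truncated cones $\mathcal C_1,\dots,\mathcal C_L$ of opening $\vartheta$, such that for $0\leq h\leq h_0$
\begin{enumerate}
\item $P_h=P\cap\{x_n>h\}$ is admissible with the parameters $R,\ell,\theta$,
\item each $x\in P\setminus P_h$ satisfies $x+\mathcal C_l\subset P$ for some $l$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Put $\nu=\lceil2N(\eps)\rceil$, $r=\nu^{-\lambda}$, $h=r^{1+\alpha}$ and $P'=P_h$. Then
\[
d_H(P,P')\geq h\geq cN(\eps)^{-(1+\alpha)\lambda}.
\]
Partition $P\setminus P'$ into measurable sets $A_l$ with $A_l+\mathcal C_l\subset P$. Let $\Psi_l$ be given by Proposition~\ref{sweep} for $\mathcal C_l$, and put
\[
g=\sum_{l=1}^L(u^i\chi_{A_l})*\Psi_l .
\]
This function is smooth and vanishes outside $P$. Moreover
\[
|g(x)|+r|\nabla g(x)|\leq C\int_{0<y_n<h}\frac{r^{-n}\,dy}{(1+|x-y|/r)^{n+1}}\leq\frac{Ch}r=Cr^\alpha .
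\]
Hence $|g(x)-g(y)|\leq C\min(r^\alpha,r^{\alpha-1}|x-y|)\leq C|x-y|^\alpha$, and $|g|\leq1/8$ for small $\eps$.

For $a>0$ define
\begin{align*}
F&=ia\,\chi_P(u^i-g),& u&=u^i+k^2\mathscr G*F,& \varphi&=ia\,(u^i-g)/u,\\
F'&=ia\,\chi_{P'}u^i,& u'&=u^i+k^2\mathscr G*F',& \varphi'&=ia\,u^i/u'.
\end{align*}
Since $|F|,|F'|\leq2a\chi_{B_R}$, we can fix $a$, independently of $\eps$, so small that $u-u^i$ and $u'-u^i$ have norm at most $1/4$ in $C^1(\R^n)$. Then $|u|,|u'|\geq3/4$. The contrasts are bounded in $C^{0,\alpha}(\R^n)$ uniformly in $\eps$, and both differ from $ia$ by at most $a/2$. We have $\chi_P\varphi u=F$ and $\chi_{P'}\varphi'u'=F'$, so $u$ and $u'$ are the corresponding total waves. Thus both triples are admissible, with parameters independent of $\eps$.

Finally $F-F'=ia\sum_l(u^i\chi_{A_l})*(\delta_0-\Psi_l)$. By \eqref{ff} and Proposition~\ref{sweep},
\[
\norm{u^s_\infty-u'^s_\infty}_{L^2(\Sph^{n-1})}\leq(C/\nu)^\nu=\eps^{2+o(1)}\leq\eps
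\]
for small $\eps$.
\end{proof}

\begin{remark}\label{lowersharp}
Let $n=2$ and let $P$ be admissible, with angle $\theta$ at the vertex $0$. Take $\mathcal C=\fP\cap B_\delta$ with $\delta=\min(1,\ell/2)$, and $\eta\in C_0^\infty(B_\delta)$ with $\eta(0)=1$. With $\Psi$ from Proposition~\ref{sweep}, the function $g=(\eta\chi_P)*\Psi$ vanishes outside $P$ and satisfies $|g|+r|\nabla g|\leq C$. Put $F=r^\alpha\chi_P(\eta-g)$, $u=u^i+k^2\mathscr G*F$ and $\varphi=r^\alpha(\eta-g)/u$. For large $\nu$ the contrast is bounded in $C^{0,\alpha}$, the value $|\varphi(0)|$ is comparable to $\nu^{-\alpha\lambda}$, and $\norm{u^s_\infty}_{L^2}\leq(C/\nu)^\nu$. So in the plane only the constant in Theorem~\ref{lower} can be improved.
\end{remark}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{compact}]
Every point of $\overline\fP$ has the form $s(x-x_c)$, with $s\geq0$ and $x$ in the convex hull of the other vertices. If the point lies in $B_\ell$, then $s<1$ by Definition~\ref{shape}(2), and so it lies in $\overline P-x_c$. Taking interiors gives the first claim.

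The vertices are $\ell$-separated points of $\overline B_R$, so their number is bounded. Along a subsequence their number is constant and they converge. We may assume that the balls and the normals in Definition~\ref{shape} converge too. Let $P$ be the interior of the convex hull of the limit points. All three conditions pass to the limit, and the second shows that the limit points are distinct vertices of $P$. The convex sets $P_j-x_j$ converge to $P-x_c$ in the Hausdorff distance. So their characteristic functions converge locally uniformly outside the boundary of the limit. The last claim now follows from the first by homogeneity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{directions}]
If $n=2$, let $U$ consist of the two vectors in $Z$ whose real part is the unit bisector of $\fP$. Define $\zeta_j$ in the same way from $\fP_j$, and take $\kappa=\cos(\theta/2)$.

If $n\geq3$, let $U$ consist of those $\zeta\in Z$ for which $\zeta\cdot(x-x_c)$ is interior to $\Sigma_\vartheta$ for all vertices $x\neq x_c$ of $P$. This set is open and satisfies \eqref{pos}. By convergence of the vertices it has the required property with $\zeta_j=\zeta$. It remains to show that $U\neq\emptyset$.

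Since $\vartheta>\theta$, we can perturb the normals of Definition~\ref{shape}(3) to unit vectors $\mathbf n_\pm$ that satisfy $\mathbf n_\pm\cdot y>0$ on $\overline\fP\setminus\{0\}$ and make an angle $\beta\in(\pi-\vartheta,\pi)$. Write $\mathbf n_\pm=e\cos(\beta/2)\pm e'\sin(\beta/2)$ with $e,e'$ orthonormal. On $\overline\fP\setminus\{0\}$ we get $|e'\cdot y|<\cot(\beta/2)\,e\cdot y<\tan(\vartheta/2)\,e\cdot y$. Hence $e+ie'\in U$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{example}]
If $n=2$, let $\mathcal E=\{\pm1\}$. If $n\geq3$, put $2\eta=\sin(\theta/2)-\sin(\vartheta/2)>0$ and let $\mathcal E=-\mathcal E$ be a finite $\eta$-dense subset of $\Sph^{n-2}$. Put $T=\tan\theta$ if $\theta<\pi/2$ and $T=1$ otherwise, and define
\[
P=\{(x',x_n):\ 0<x_n<T,\ e\cdot x'<1-x_n\cot\theta\ \text{ for all }e\in\mathcal E\}.
\]
The base has inner normal $\mathbf n_0=(0,1)$, and the lateral facets have inner normals $\mathbf n_e=-(e\sin\theta,\cos\theta)$.

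At a vertex of the base of $P_h$, the normals $\mathbf n_0$ and $\mathbf n_e$ make the angle $\pi-\theta$. If $\theta<\pi/2$, the only other vertex is the apex, where $\mathbf n_e$ and $\mathbf n_{-e}$ make the angle $2\theta\geq\pi-\theta$. If $\theta\geq\pi/2$, the other vertices lie on the top facet, where $-\mathbf n_0$ and $\mathbf n_e$ make the angle $\theta\geq\pi-\theta$. The vertices of $P_h$ are constant in number and continuous in $h$ for $0\leq h\leq T/2$. This gives (1) for suitable $R$ and $\ell$.

Let $x$ be a point of the closed base of $P$. We find a unit vector $d$ with $d\cdot\mathbf n\geq\sin(\vartheta/2)$ for the inner normal $\mathbf n$ of every facet through $x$. If $x$ is on no lateral facet, take $d=\mathbf n_0$. If it is on the facet given by $e$, take $d=(\mathbf n_0+\mathbf n_e)/|\mathbf n_0+\mathbf n_e|$. Then $d\cdot\mathbf n_0=d\cdot\mathbf n_e=\sin(\theta/2)$. If $x$ is also on the facet given by $\tilde e\neq e$, then $n\geq3$, and both $e$ and $\tilde e$ are points of $\mathcal E$ nearest to $x'/|x'|$. So $|e-\tilde e|\leq2\eta$, and $d\cdot\mathbf n_{\tilde e}\geq\sin(\vartheta/2)$.

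The cone with axis $d$ and opening $\vartheta$ therefore lies on the inner side of all facets through $x$. A short enough truncation $\mathcal C$ of it satisfies $\tilde x+\mathcal C\subset P$ for all $\tilde x\in P$ in a neighbourhood of $x$. Finitely many such neighbourhoods cover the closed base, and hence they cover $P\setminus P_h$ for small $h$. This gives (2).
\end{proof}

\section{Concluding remark}

In the plane, and under the non-vanishing hypothesis of \cite{BL}, Theorems~\ref{main} and~\ref{sharp} give the exact order of the modulus of continuity. Several points remain open. When the total wave may vanish at a vertex, we only know that the best exponent lies between $2-\theta/\pi$ and $(1+\alpha)(2-\theta/\pi)$. For $n\geq3$ we have not decided the endpoint exponent. There the optimality concerns the whole admissible class with a given $\theta\geq\pi/3$; for cuboids we obtain every exponent below $\frac32(1+\alpha)$, but do not claim that this is best within that subclass. The examples are absorbing media, as the complex contrasts of \cite{BL} permit, and we have not constructed real-valued ones. Finally, the constants in Theorems~\ref{main} and~\ref{lower} come from compactness and are not explicit. In particular, unlike \cite{BL}, we do not track how the far-field lower bound depends on $\ell$.

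\end{document}
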